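# Existence and termination of Leggett collective excitations in multiband Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Undamped collective excitations of an $N$-band Fermi superfluid with Josephson interband couplings are counted exactly within the Gaussian pair fluctuation approach, throughout the BCS-BEC crossover. At zero momentum and any temperature below $T_c$ there are at most $N-1$ undamped Leggett modes. For two bands we derive an explicit necessary and sufficient condition for the mode to exist. Where this condition ceases to hold, the mode meets the pair-breaking edge tangentially and becomes a virtual state, on both the BCS and the BEC side. For two Fermi surfaces with unequal gaps, the mode is absent in a temperature interval below $T_c$ that stays finite as the interband coupling tends to zero. These results revise the picture previously drawn from numerical solutions. We also bound the number of undamped branches at nonzero momentum at $T=0$, and determine which real saddle points are dynamically stable.

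## I. Introduction

When two condensates exchange Cooper pairs, their relative phase feels a restoring force and oscillates at a nonzero frequency. This is the Leggett mode [1]. In the Gaussian approximation its lifetime at zero momentum is infinite as long as its energy is too small to break a pair. Whether a given superfluid has a sharp Leggett mode is therefore decided at the edge of the pair-breaking continuum, where low-frequency expansions do not apply.

The mode has been observed in MgB$_2$ [2], and the orbital Feshbach resonance (OFR) [3,4] makes it relevant to atomic gases. In the BCS-BEC crossover it was studied in Refs. [5–7] and, at nonzero temperature, with a low-energy effective theory [8]. Collective modes near an OFR were examined further in Ref. [9].

For weak-coupling superconductors with particle-hole symmetry, the phase decouples from the amplitude and the dispersion equation is known at all frequencies [2,10–12]. Murotani, Tsuji and Aoki [12] found from it that the real root at $T=0$ disappears above a critical interband coupling. The resulting in-gap and between-gap regimes are used in recent work on terahertz spectroscopy [13]. Low-frequency phase-only theories give $N-1$ Leggett modes for $N$ bands [14], but cannot say how many lie below the continuum. An exact identity for the Gaussian relative-phase kernel has recently been obtained in a different model, that of identical hybridized layers [15].

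The closest work is that of Klimin, Kurkjian and Tempere [16], who solved the full Gaussian pair fluctuation (GPF) equation numerically for two bands at several parameter values. They concluded that in the BEC regime the Leggett mode passes the edge with no special feature and can keep a nonzero frequency at $T_c$. Far from that regime, they found that it avoids the edge, stays undamped and softens to zero at $T_c$, while a second, damped root appears.

Here we treat the same equation analytically, for arbitrary couplings and temperature, with the amplitude-phase mixing retained. We obtain the number of undamped modes for $N$ bands, Eq. (13), and the existence criterion for two bands, Eqs. (15) and (16). The nonzero frequency at $T_c$ on the BEC side is confirmed. Both conclusions about the edge have to be changed: in either regime the undamped mode ends at the edge and continues as a virtual state.

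The counting uses monotonic eigenvalues, in the spirit of the Birman-Schwinger principle. The conversion of a bound state into a virtual state is familiar from scattering theory [17]. Barankov [18] discussed it for the amplitude mode of one band with an energy-dependent interaction.

## II. GPF method for $N$ bands

We take $N\ge2$ three-dimensional bands $\xi_j=k^2/2m-\mu_j$ with equal spin populations and scattering lengths $a_j$, and set $\hbar=k_B=1$. The pair fields are coupled by $-\sum_{j\ne l}\varkappa_{jl}\bar\Psi_j\Psi_l$, with real symmetric $\varkappa_{jl}$. For $N=2$ and $\varkappa=m\gamma/4\pi$ this is the model of Refs. [8,16].

We consider uniform saddle points with real nonzero gaps. Their signs are absorbed into $\varkappa_{jl}$, so that $\Delta_j>0$. Let $E=\sqrt{\xi^2+\Delta^2}$, $X=\tanh(E/2T)$ and $\int_k=\int d^3k/(2\pi)^3$. The gap equations are $\sum_lJ_{jl}\Delta_l=0$, where

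$$
J_{jl}=-\varkappa_{jl}\quad(j\neq l),\qquad J_{jj}=\lambda_j\equiv-\frac{m}{4\pi a_j}-\int_k\left(\frac{X_j}{2E_j}-\frac{m}{k^2}\right).\tag{1}
$$

The number equation is never used, so the results do not depend on the equation of state chosen to fix the $\mu_j$.

We call a saddle point *locked* if $J\ge0$ and its kernel is one-dimensional. Since

$$
x^TJx=\sum_{j<l}\varkappa_{jl}\Delta_j\Delta_l\,(x_j/\Delta_j-x_l/\Delta_l)^2,
$$

this holds whenever the couplings are nonnegative and connect all bands. For two bands it means $\varkappa>0$, which is the solution studied in Ref. [16], and

$$
\lambda_1=\varkappa\Delta_2/\Delta_1,\qquad\lambda_2=\varkappa\Delta_1/\Delta_2.\tag{2}
$$

Each band has an amplitude and a phase coordinate, $x_j=(x_j^a,x_j^p)$. Collective excitations are the roots of $\det\mathbb Q(q,z)=0$, where the inverse propagator is

$$
\mathbb Q=\bigoplus_jQ_j+J\otimes I\tag{3}
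$$

and $I$ is the $2\times2$ unit matrix.

To write the one-band matrix, let unprimed and primed quantities refer to $\mathbf k\pm\mathbf q/2$. Put $\xi=\Delta\sinh(t+t')$ and $\xi'=\Delta\sinh(t-t')$. For $\sigma,\tau=\pm$ define

$$
\epsilon_\sigma=E+\sigma E',\qquad w_\sigma=\frac{X+\sigma X'}{4\epsilon_\sigma}\ge0,
$$

$$
v_{+\tau}=\frac{\Delta}{\sqrt{EE'}}\binom{\sinh t}{\tau\cosh t},\qquad v_{-\tau}=\frac{\Delta}{\sqrt{EE'}}\binom{\cosh t'}{\tau\sinh t'}.
$$

Quotients at $E=E'$ are understood as limits. We symmetrize the standard GPF matrix elements [16,19] in the two momenta and absorb a factor $i$ into the phase coordinate. They become

$$
Q(q,z)=\int_k\left[\left(\frac X{4E}+\frac{X'}{4E'}\right)I-\sum_{\sigma,\tau}\frac{w_\sigma\epsilon_\sigma}{\epsilon_\sigma-\tau z}\,v_{\sigma\tau}v_{\sigma\tau}^T\right].\tag{4}
$$

The determinant of $\mathbb Q$ is even in $z$. Using $\epsilon/(\epsilon-\tau z)=1+z/(\tau\epsilon-z)$, we obtain

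$$
\frac{Q(q,z)}z=\frac{Q^0(q)}z-\int_k\sum_{\sigma,\tau}\frac{w_\sigma\,v_{\sigma\tau}v_{\sigma\tau}^T}{\tau\epsilon_\sigma-z},\tag{5}
$$

$$
Q^0=\frac14\int_kR\begin{pmatrix}(\xi-\xi')^2+4\Delta^2&0\\0&(\xi-\xi')^2\end{pmatrix},\qquad R=\frac{X'/E'-X/E}{E^2-E'^2}.\tag{6}
$$

Equation (6) follows from the identities

$$
w_+-w_-=\frac{EE'R}2,\qquad\frac X{4E}+\frac{X'}{4E'}-w_+-w_-=\frac{R(E^2+E'^2)}4 .
$$

Because $X/E$ decreases with $E$, we have $R>0$ and $Q^0\ge0$.

Suppose now that $J\ge0$. The two vectors $v_{+\tau}$ are linearly independent for almost all $\mathbf k$. Equation (5) then gives $\operatorname{Im}(x^\dagger\mathbb Qx/z)<0$ for $x\ne0$ and $\operatorname{Im}z>0$. Hence *for $J\ge0$ there are no nonreal roots on the physical sheet, at any $q$ and $T$.*

If $q=0$ or $T=0$, the $\sigma=-$ terms of Eq. (4) vanish. The matrix $\mathbb Q$ is then real and symmetric below the pair-breaking edge

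$$
\omega_b=\min_j\omega_{b,j},\qquad\omega_{b,j}=2\sqrt{\Delta_j^2+\left[\max(0,\,q^2/8m-\mu_j)\right]^2}.\tag{7}
$$

In these cases Eq. (5) gives, for $J\ge 0$, the matrix inequality

$$
\frac{\partial}{\partial\omega}\,\frac{\mathbb Q(q,\omega)}{\omega}<0,\qquad0<\omega<\omega_b.\tag{8}
$$

Let $\mathcal N$ denote the number of negative eigenvalues of a matrix. By Eq. (8), an eigenvalue of $\mathbb Q/\omega$ can cross zero only downward, and with nonzero slope. The number of roots in $(0,\omega_b)$, counted with multiplicity, is therefore

$$
\nu=\lim_{\omega\uparrow\omega_b}\mathcal N[\mathbb Q(\omega)]-\lim_{\omega\downarrow0}\mathcal N[\mathbb Q(\omega)].\tag{9}
$$

## III. Determination of eigenmodes at zero momentum

In this section and the next, $q=0$ and the saddle point is locked. We call any root in $(0,\omega_b)$ an undamped Leggett mode, whatever its amplitude content. Equation (4) reduces to

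$$
Q_j=\begin{pmatrix}A_j&-zG_j\\-zG_j&-z^2F_j\end{pmatrix},\qquad A_j=(4\Delta_j^2-z^2)F_j,\tag{10}
$$

$$
F=\int_{-\mu}^\infty\frac{\rho\,d\xi}{4E^2-z^2},\qquad G=\int_{-\mu}^\infty\frac{2\xi\rho\,d\xi}{4E^2-z^2},\qquad\rho=\frac{(2m)^{3/2}}{4\pi^2}\sqrt{\xi+\mu}\,\frac X{2E}.\tag{11}
$$

We write $\det Q_j=-z^2P_j$, with $P_j=A_jF_j+G_j^2$. In terms of $u$, defined by $4u^2=z^2-4\Delta^2$,

$$
P=(G-2uF)(G+2uF),\qquad G\mp2uF=\int_{-\mu}^\infty\frac{\rho\,d\xi}{2(\xi\pm u)}.\tag{12}
$$

Below the edge of a band, $F>0$. Also $G>0$, because $\rho(\xi)\ge\rho(-\xi)$ for $\xi>0$, strictly so inside the band. It follows that $P>0$ for $\omega\le2\Delta$. A frequency between $2\Delta$ and the edge requires $\mu<0$ and $u<|\mu|$, and then both factors in Eq. (12) are positive. Thus each $Q_j$ has one positive and one negative eigenvalue. Since $J\ge0$, we obtain $\mathcal N[\mathbb Q]\le N$.

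At $\omega=0$ the matrix $\mathbb Q$ has $2N-1$ positive eigenvalues. For $\omega>0$ the pure phase vector $x_j^p=\Delta_j$ gives $x^T\mathbb Qx=-\omega^2\sum_j\Delta_j^2F_j<0$. The second limit in Eq. (9) therefore equals 1.

For the first limit, call a band *singular* if $\mu_j\ge0$ and $2\Delta_j=\omega_b$. Let $r$ be the number of singular bands. For such a band, $F_j\to\infty$ and $A_j\to0$ at the edge, while $G_j$ has a finite limit. The functions of the other bands have finite limits (Appendix A). Only $r$ diagonal phase elements of $\mathbb Q$ diverge, and they tend to $-\infty$. Let $\mathbb Q^\flat$ be the finite matrix at $\omega_b$ with these $r$ rows and columns removed.

Close to the edge, $\mathbb Q$ is negative on the sum of the $r$ removed directions and the negative subspace of $\mathbb Q^\flat$. Conversely, an $n$-dimensional negative subspace of $\mathbb Q(\omega)$ contains a subspace of dimension at least $n-r$ on which the removed coordinates vanish. By Eq. (8), this subspace is still negative at the edge. The first limit in Eq. (9) is thus $r+\mathcal N[\mathbb Q^\flat]$.

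**Result 1.** *The number of undamped Leggett modes is*

$$
\nu=r-1+\mathcal N[\mathbb Q^\flat]\le N-1.\tag{13}
$$

The bound is attained, for example, when $r=N$.

We now specialize to two bands. Since $J$ has rank one,

$$
\det\mathbb Q=\det Q_1\det Q_2\det(I+\lambda_1Q_1^{-1}+\lambda_2Q_2^{-1})=-z^2W,
$$

where

$$
\begin{aligned}W={}&(\lambda_2A_1+\lambda_1A_2)(\lambda_2F_1+\lambda_1F_2)+(\lambda_2G_1+\lambda_1G_2)^2\\&+\lambda_1(A_1-z^2F_1)P_2+\lambda_2(A_2-z^2F_2)P_1-z^2P_1P_2.\end{aligned}\tag{14}
$$

For $r=1$, label the singular band 2. The diagonal element of $\mathbb Q^\flat$ belonging to $x_2^a$ is $\lambda_2>0$. Eliminating this coordinate and using $\lambda_1\lambda_2=\varkappa^2$ leaves the Schur complement $Q_1+\operatorname{diag}(0,\lambda_1)$. This matrix has a positive eigenvalue. It has a negative one exactly when its determinant $\lambda_1A_1-\omega_b^2P_1$ is negative. Equation (2) gives $\lambda_1A_1=\omega_b^2(\lambda_2-\lambda_1)F_1$, so the condition is $\lambda_2-\lambda_1<P_1/F_1$.

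For $r=0$, Eq. (12) shows that $P_j>0$ at the edge as well. Then $\mathbb Q(\omega_b)$ has at least two positive eigenvalues and at least one negative eigenvalue. The determinant fixes the sign of the fourth.

**Result 2.** *A two-band superfluid has at most one undamped Leggett mode. If both bands are singular, the mode exists. If only band 2 is singular, it exists if and only if*

$$
\boxed{\;\varkappa\left(\frac{\Delta_1}{\Delta_2}-\frac{\Delta_2}{\Delta_1}\right)<\left[4(\Delta_1^2-\Delta_2^2)F_1+\frac{G_1^2}{F_1}\right]_{z=2\Delta_2}\;}\tag{15}
$$

*If neither band is singular, it exists if and only if*

$$
W(\omega_b)<0.\tag{16}
$$

The divergence of $F_2$ therefore does not suffice to keep the mode below $2\Delta_2$. If the $G_j$ are dropped, the phase block gives the known equation $\omega^2=\lambda_1/F_1+\lambda_2/F_2$ [2,10–12], and Eq. (15) gives the critical coupling seen in Ref. [12]. The term $G_1^2/F_1$ is the exact contribution of amplitude-phase mixing, and it always favors the mode.

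The right side of Eq. (15) equals $P_1/F_1>0$, so the mode always exists if the singular band has the larger gap. This applies to an OFR, where $a_1=a_2$ and the open and closed channels have $\mu_o>\mu_c$. In Eq. (1), $\lambda$ increases with $\Delta$, and an integration by parts shows that it decreases with $\mu$. If $\Delta_o\le\Delta_c$, we would have $\lambda_o<\lambda_c$, contradicting Eq. (2). Hence $\Delta_o>\Delta_c$. *Whenever the open channel has $\mu_o\ge0$ and sets the edge, an undamped gapped mode exists, however large the detuning.*

We next show that a two-band mode cannot remain undamped inside the continuum. Label the bands so that $\omega_b=\omega_{b,2}$. Suppose that $\mathbb Q(\omega+i0)x=0$ with $x\ne0$, $\omega>\omega_b$ and $\omega\ne\omega_{b,1}$. By Eq. (2), this means

$$
\varkappa x_1=\lambda_2x_2+Q_2x_2,\qquad\Delta_1Q_1x_1=-\Delta_2Q_2x_2.\tag{17}
$$

In particular, $x_2\ne0$. Moreover,

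$$
0=\operatorname{Im}x^\dagger\mathbb Qx=-\pi\sum_j\int d\xi\,\rho_j\,|2\xi x_j^a+\omega x_j^p|^2\,\delta(4E_j^2-\omega^2).
$$

Consider a band whose continuum contains $\omega$. If both points $\xi=\pm u_j$ lie inside the band, this condition forces $x_j=0$. Otherwise it forces $x_j\propto(\omega,-2u_j)$, and Eq. (12) gives

$$
Q_j\binom{\omega}{-2u_j}=\eta_j\binom{2u_j}{-\omega},\qquad\eta_j=\omega\int\frac{\rho_j\,d\xi}{2(\xi+u_j)}>0.\tag{18}
$$

Normalize $x_2=(\omega,-2u_2)$ and put $n=(\omega,2u_2)$. The first of Eqs. (17) gives $n\cdot x_1=4\Delta_1\Delta_2>0$. If $\omega<\omega_{b,1}$, the second gives

$$
n\cdot x_1=-\frac{\Delta_2\eta_2}{\Delta_1}\,n^TQ_1^{-1}\binom{2u_2}{-\omega}=-\frac{\Delta_2\eta_2}{\Delta_1}\,\frac{8u_2\Delta_1^2F_1+4\Delta_2^2G_1}{\omega P_1}<0.\tag{19}
$$

If $\omega>\omega_{b,1}$, then $x_1=\alpha(\omega,-2u_1)$. The second equation now forces $u_1=u_2$ and $\alpha<0$, so again $n\cdot x_1=4\Delta_2^2\alpha<0$. Both cases are contradictory.

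It remains to see what happens when the mode reaches the edge. Assume $\omega_{b,2}<\omega_{b,1}$ and $\mu_2\ne0$, and introduce

$$
s=\sqrt{\omega_b^2-z^2}.
$$

The physical sheet is $\operatorname{Re}s>0$. Continuation through the window just above $\omega_b$, as performed in Refs. [16,20], leads to $\operatorname{Re}s<0$. Suppose that Eq. (15) or (16), whichever applies, becomes an equality. We construct a matrix $\mathbb S(s)$, analytic near $s=0$, whose determinant has the same roots as $\det\mathbb Q$ for small $s\neq0$.

For $\mu_2<0$, take $\mathbb S=\mathbb Q$. By Appendix A, $\mathbb S'(0)$ is a positive multiple of $ee^T$, where $e\cdot x=2|\mu_2|x_2^a+\omega_bx_2^p$. A null vector of $\mathbb S(0)$ with $e\cdot x=0$ is excluded by Eqs. (17)–(19) with $u_2=|\mu_2|$.

For $\mu_2>0$, Appendix A gives $F_2=c_2/s+O(1)$ with $c_2>0$. Let $\mathbb S$ be the Schur complement obtained by eliminating $x_2^p$. In the coordinates $(x_1^a,x_1^p,x_2^a)$,

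$$
\mathbb S(0)=\mathbb Q^\flat,\qquad\mathbb S'(0)=c_2\,ee^T+\frac{hh^T}{c_2\omega_b^2},
$$

with $e=(0,0,1)$ and $h=(0,\varkappa,\omega_bG_2)$. Suppose that $\mathbb S(0)x=0$ and $e\cdot x=0$. The third row gives $x_1^a=0$. The first row then gives $x_1^p=0$, since $G_1>0$.

In both cases every nonzero null vector has $e\cdot x\ne0$. The kernel is therefore one-dimensional, and the vanishing eigenvalue has a positive derivative with respect to $s$. By the implicit function theorem, for nearby parameters $\det\mathbb S$ has exactly one zero $s_0$ near the origin. This zero is real and depends smoothly on the parameters. It is positive exactly when the small eigenvalue of $\mathbb S(0)$ is negative, that is, when $\nu=1$.

**Result 3.** *For two bands there is no real root inside the continuum, away from the edges $\omega_{b,j}$. If $\omega_{b,2}<\omega_{b,1}$ and $\mu_2\ne0$, then near the boundary of condition (15) or (16) the only root close to the edge is*

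$$
z=\sqrt{\omega_b^2-s_0^2},\tag{20}
$$

*with real $s_0$. It is the undamped mode for $s_0>0$ and a virtual state, a real root on the second sheet, for $s_0<0$.*

The frequency thus meets the edge tangentially, and no damped root leaves the point of contact. On the BEC side, a damped solution such as that of Ref. [16] can join the undamped one only through an interval of detuning in which the root is virtual. This interval may be too narrow to be seen in a plot.

The singular part of the spectral weight function is proportional to

$$
\frac1\pi\operatorname{Im}\frac1{s-s_0}=\theta(s_0)\frac{s_0}{\omega_L}\,\delta(\omega-\omega_L)+\frac{\theta(\omega-\omega_b)}\pi\,\frac{\sqrt{\omega^2-\omega_b^2}}{\omega^2-\omega_b^2+s_0^2},\tag{21}
$$

where $\omega_L$ is the root (20). The weight of the sharp line vanishes linearly in $s_0$. A peak just above the edge remains for both signs of $s_0$, so a broadened spectrum can show a line at the edge after the mode has ceased to exist.

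## IV. Temperature dependence of the eigenmodes

Consider a continuous transition, at which all $\Delta_j\to0$ and $\mu_j\to\mu_j^c\ne0$ as $T\to T_c>0$. Assume that the couplings are nonnegative and connect all bands. By the Perron-Frobenius theorem, the kernel of the limiting matrix $J$ is spanned by one positive vector $\Delta^c$, which gives the limiting gap ratios.

Suppose that at least two bands have $\mu_j^c>0$, and that among them a single band, labeled 2, has the smallest $\Delta_j^c$. Near $T_c$ we then have $\omega_b=2\Delta_2$ and $r=1$. At this frequency, Appendix A gives the following estimates:

- For every other band with $\mu_j^c>0$, $F_j=O(1/\Delta_2)$ and $A_j\simeq2c_j(\Delta_j^2-\Delta_2^2)^{1/2}$, which is positive and of order $\Delta_2$.
- For a band with $\mu_j^c<0$, $F_j=O(1)$ and $A_j=O(\Delta_2^2)$.
- All $G_j$ are bounded.

The phase block of $\mathbb Q^\flat$ tends to $J$ with one row and column removed, which is positive definite. Eliminating it leaves $J+\operatorname{diag}(A_j)+O(\Delta_2^2)$.

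Let $l\ne2$ be a band with $\mu_l^c>0$, and let $\Pi_l$ project on it. Since $\Delta_l^c\ne0$, we have $J+\Pi_l\ge C>0$ uniformly near $T_c$. Hence $J+A_l\Pi_l\ge CA_l$ for small $A_l$. This term of order $\Delta_2$ dominates the $O(\Delta_2^2)$ corrections. Thus $\mathbb Q^\flat>0$, and Eq. (13) gives $\nu=0$.

**Result 4.** *If at least two bands have Fermi surfaces at $T_c$ and the smallest of their limiting gaps is nondegenerate, there is no undamped Leggett mode in some interval below $T_c$.*

This covers both panels of Fig. 3 of Ref. [16]. There $\mu_1=\mu_2>0$, so at $T_c$

$$
\lambda_2-\lambda_1=\frac m{4\pi}\left(\frac1{a_1}-\frac1{a_2}\right)>0,
$$

and hence $\Delta_2^c<\Delta_1^c$. The undamped root found there at low temperature must end at some $T^*<T_c$, in the way described by Result 3.

The effect is not confined to the critical region. Fix $\mu_1,\mu_2>0$, and let $T_{c2}<T_{c1}$ be the transition temperatures of the uncoupled bands. Take $\varkappa\to0$ at a temperature between them. Then $\lambda_2\ge\lambda_2^0(T)>0$, where $\lambda_2^0$ is Eq. (1) at $\Delta_2=0$. It follows that $\lambda_1=\varkappa^2/\lambda_2\to0$, that $\Delta_1$ tends to its one-band value, and that $\Delta_2\simeq\varkappa\Delta_1/\lambda_2^0$. In this limit Eq. (15) becomes

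$$
\lambda_2^0(T)<\Lambda(T)\equiv4\Delta_1^2F_1(0)+\frac{G_1^2(0)}{F_1(0)}.\tag{22}
$$

The interband coupling has dropped out. The left side vanishes at $T_{c2}$. The right side vanishes at $T_{c1}$, because $F_1(0)\simeq c_1/2\Delta_1$ there. *As $\varkappa\to0$, the mode survives in a finite interval above $T_{c2}$ and is absent in a finite interval below $T_{c1}$.*

The root can be found explicitly in the same limit. With $s=\zeta\Delta_2^2$, Eq. (14) gives, locally uniformly in $\zeta$,

$$
\zeta W\to(\lambda_2^0)^2P_1\,\zeta+4c_2\lambda_2^0\,(\lambda_2^0F_1-P_1).
$$

By Hurwitz's theorem,

$$
s_0=4c_2\Delta_2^2\left(\frac1{\lambda_2^0}-\frac1\Lambda\right)+o(\varkappa^2).\tag{23}
$$

The relative distance of the root from the edge, $s_0^2/8\Delta_2^2$, is $O(\varkappa^2)$ for both signs of $s_0$. This accounts for the apparent pinning to $2\Delta_2$ in Ref. [16]: the frequency alone does not reveal which sheet the root is on.

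A damped root can also be obtained analytically at weak coupling. Let $T\to T_{c2}$ and $\Delta_2\to0$ at fixed

$$
\ell=\frac{\lambda_2}{2d\Delta_2},\qquad\text{where}\quad c_2+ig_2=de^{i\vartheta}.
$$

Here $g_2>0$ is the edge value of $G_2$, so $0<\vartheta<\pi/2$. In this limit $\varkappa=O(\Delta_2^2)$ and $\lambda_1=O(\Delta_2^3)$. With $s=2\Delta_2\zeta$, the function $\zeta W/(4d^2\Delta_2^2P_1)$ converges locally uniformly to the left side of

$$
\zeta^3+2\ell\cos\vartheta\,\zeta^2+(\ell^2-1)\zeta-\ell\cos\vartheta=0.\tag{24}
$$

By Descartes' rule there is exactly one positive root. It lies in $(0,1)$ and is the undamped Leggett mode. The substitution $\zeta=-\ell(y+\cos\vartheta)$ turns Eq. (24) into

$$
\frac{(y+\cos\vartheta)(y^2+\sin^2\vartheta)}y=\frac1{\ell^2}.
$$

Negative roots $\zeta$ correspond to solutions with $y>0$. There the left side is strictly convex and diverges at both ends; denote its minimum by $\ell_c^{-2}$.

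For $\ell<\ell_c$ there are two negative roots. They merge at $\ell_c$ and form a complex pair on the second sheet for $\ell>\ell_c$. For $\ell\gg1$ this pair gives $z\simeq\lambda_2/(g_2+ic_2)$. In this limit, the damped root is born from two virtual roots while the undamped mode is still present. This is consistent with the separate onset of the second root found in Ref. [16].

Finally, let both $\mu_j^c<0$. At $\Delta_j=0$, Eq. (14) factorizes as $W=W_+(z)W_+(-z)$, where

$$
W_+=\lambda_2H_1+\lambda_1H_2-zH_1H_2,\qquad H_j(z)=\int\frac{\rho_j\,d\xi}{2\xi-z}.
$$

For $0\le\omega\le\omega_b$ we have $W_+(-\omega)>0$, so the dispersion equation is

$$
\omega=\frac{\lambda_1}{H_1(\omega)}+\frac{\lambda_2}{H_2(\omega)}.\tag{25}
$$

The right side is positive and decreasing. If it is smaller than $\omega_b$ at the edge, Eq. (16) holds near $T_c$ by continuity. The Leggett frequency then tends to the unique, nonzero solution of Eq. (25), which is the behavior found in Ref. [16]. If it is larger than $\omega_b$, the mode is absent near $T_c$.

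## V. Collective excitations for a nonzero momentum

We first count the undamped branches of a locked state at $T=0$ and $q>0$. By Eq. (6), $\mathbb Q(q,0)>0$, so the second limit in Eq. (9) is zero. To bound the first, we show that each $Q_j$ has a nonnegative direction below the edge.

Write $S=\sinh t$, $C=\cosh t$ and $B=\cosh t'\ge1$. Then $\epsilon_+=2\Delta CB$ and $(\xi+\xi')/2=\Delta SB$. For $\omega\le2\Delta$, the amplitude-amplitude integrand in Eq. (4) is a positive multiple of $4\Delta^2(C^2B^2-S^2)-\omega^2\ge0$.

For $\omega>2\Delta$, put $\omega=2\Delta C_0$ and $S_0=\sqrt{C_0^2-1}$. Since $\omega$ is below the edge (7), we have $SB>S_0$ and $CB>C_0$ for all $\mathbf k$. On the vector $(C_0,-S_0)$, the integrand is a positive multiple of

$$
\begin{aligned}&C^2(B^2-1)(C_0^2+S_0^2)+2C_0^2S_0\,(S/B-S_0)\\&\qquad>(1-B^{-2})\left[C^2B^2(C_0^2+S_0^2)-2C_0^2S_0^2\right]\ge0.\end{aligned}
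$$

Since $J\ge0$, the matrix $\mathbb Q$ is nonnegative on an $N$-dimensional subspace, and $\mathcal N[\mathbb Q]\le N$.

**Result 5.** *At $T=0$ and any $q>0$, a locked state has at most $N$ undamped branches below the pair-breaking edge.*

For two bands, no third branch can split off below the continuum in addition to the phononic and Leggett branches.

We now turn to saddle points for which $J$ has a negative eigenvalue. These include the out-of-phase solution for $^{173}$Yb. He *et al.* [6] found numerically, for two bands at $T=0$, that such solutions have a mode that softens at nonzero momentum, and identified this as a dynamical instability. The following argument proves the instability for any $N$, couplings and temperature.

Let $\mathcal A_0(q)$ and $\mathcal P_0(q)$ be the amplitude and phase blocks of $\bigoplus_jQ_j^0+J\otimes I$. By Eq. (6), $\mathcal A_0>\mathcal P_0$ and $\mathcal P_0(0)=J$. Rescaling $\mathbf k$ by $q$ and applying Fatou's lemma shows that the lowest eigenvalue of $\mathcal P_0$ tends to $+\infty$ with $q$. Let $q_*>0$ be its first zero. For $q$ slightly below $q_*$, the block $\mathcal P_0$ has a negative eigenvalue while $\mathcal A_0>0$.

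Fix such a $q$ and put $z=iy$ with $y>0$. Equation (5) gives

$$
\mathbb Q(q,iy)=\begin{pmatrix}\mathcal A&i\mathcal B\\i\mathcal B&\mathcal P\end{pmatrix}
$$

with real symmetric blocks. The differences $\mathcal A-\mathcal A_0$ and $\mathcal P-\mathcal P_0$ are diagonal. Their elements are integrals of $y^2/(\epsilon_\sigma^2+y^2)$ with nonnegative weights. They diverge as $y\to\infty$, because $\int_kw_+$ diverges at large $k$. As $y\to0$ they vanish, together with $\mathcal B$, by dominated convergence.

Thus $\mathcal A>0$ for all $y$. The real symmetric Schur complement $\mathcal P+\mathcal B\mathcal A^{-1}\mathcal B$ has a negative eigenvalue at small $y$ and is positive at large $y$. It is singular at some $y>0$, which gives an exponentially growing mode. The converse was shown in Sec. II.

**Result 6.** *A real saddle point is free of exponentially growing modes at all momenta if and only if $J\ge0$.*

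This criterion does not determine the growth rate, which can be small enough for the state to be long-lived.

## VI. Conclusions

The undamped zero-momentum spectrum of a multiband Fermi superfluid is counted by one finite matrix evaluated at the pair-breaking edge. For two bands, the count reduces to the inequalities (15) and (16), valid for all couplings and temperatures.

The BEC and BCS regimes turn out to share one threshold behavior. The Leggett mode meets the edge tangentially, loses its spectral weight and becomes a virtual state. The regimes differ near $T_c$. With two Fermi surfaces and unequal gaps the mode is necessarily absent there, even for arbitrarily weak interband coupling. On the BEC side it can survive, with the frequency given by Eq. (25).

All these statements are exact within the GPF approximation. Anharmonic processes, such as decay into two phonons, will give the mode a width and round the threshold. The roots on the unphysical sheet have been determined near the termination point at any coupling, and in the weak-coupling limits (23) and (24). Their complete classification at arbitrary coupling remains open.

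## Appendix A: Matrix elements near the pair-breaking edge

We consider one band at $q=0$ and put $s^2=\omega_{b,j}^2-z^2$.

For $\mu>0$ we have $4E^2-z^2=4\xi^2+s^2$, so

$$
G\pm isF=\int_{-\mu}^\infty\frac{\rho\,d\xi}{2\xi\mp is}.
$$

The function $\rho$ is analytic for $|\xi|<\min(\mu,\sqrt{\Delta^2+\pi^2T^2})$. We deform the contour below the origin for the upper sign and above it for the lower sign. This shows that $sF$ and $G$ are analytic near $s=0$ and smooth in the parameters, with

$$
sF=c+O(s),\qquad A=cs+O(s^2),\qquad G=g+O(s),\tag{A1}
$$

$$
c=\frac\pi2\rho(0)>0,\qquad g=\mathrm{p.v.}\!\int\frac{\rho\,d\xi}{2\xi}>0.
$$

At $T>0$ the radius of analyticity stays positive as $\Delta\to0$. These expansions are therefore uniform in that limit, as required in Sec. IV.

For $\mu=0$ we have $\rho\propto\sqrt\xi$ at small $\xi$. Then $F\to\infty$ as $s\downarrow0$, and $G$ has a finite limit. Also $A=\int\rho\,s^2(4\xi^2+s^2)^{-1}d\xi\to0$ by dominated convergence.

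For $\mu<0$, put $p=2\sqrt{\xi^2-\mu^2}$. Then $4E^2-z^2=p^2+s^2$ and $\rho\,d\xi=p^2f(p)\,dp$, where $f$ is even, positive and analytic near $p=0$. Hence

$$
F=\frac12\int_{-\infty}^\infty\frac{p\,f(p)\,dp}{p-is},
$$

and $G$ is the same integral with an extra factor $2\xi$. Deforming the contour below the origin shows that both are analytic near $s=0$. At that point,

$$
\partial_sF=-\frac\pi2f(0),\qquad\partial_sG=-\pi|\mu|f(0).
$$

Since $A=(s^2-4\mu^2)F$, we obtain

$$
\partial_sQ\big|_{s=0}=\frac\pi2f(0)\binom{2|\mu|}{\omega_{b,j}}\begin{pmatrix}2|\mu|&\omega_{b,j}\end{pmatrix}.\tag{A2}
$$

A band whose edge lies above $\omega_b$ is analytic in $\omega_b^2-z^2$ and does not contribute to the derivatives used in Sec. III.
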